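\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\bar{X}}
\newcommand{\rd}{\mathrm{d}}

\title{\textbf{A short proof of the Poisson limit for tight geodesics on large-genus surfaces with many cusps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budd and Lions showed that the rescaled lengths of the tight geodesics of a near-critical Boltzmann hyperbolic surface converge, as the genus grows, to the Poisson point process of Mirzakhani and Petri. We give a short proof of their theorem. The volume estimates follow from one two-sided inequality between the coefficients of tight Weil--Petersson volumes and $\psi$-class intersection numbers. Intersections between geodesics are handled by a deterministic lemma on extending multicurves.
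\end{abstract}

\section{Introduction}

\paragraph{Random surfaces with cusps.}
Let $V_{g,p}$ be the Weil--Petersson volume of the moduli space $\mathcal{M}_{g,p}$ of hyperbolic surfaces of genus $g\ge2$ with $p$ labelled cusps. Write $j_0$ for the first positive zero of the Bessel function $J_0$. The series
\[
F_g(\mu)=\sum_{p\ge0}\frac{\mu^p}{p!}V_{g,p}\qquad\text{converges for}\qquad 0\le\mu<\mu_c=\frac{j_0J_1(j_0)}{4\pi^2},
\]
see \cite{MZ00}. The \emph{$\mu$-Boltzmann surface} of genus $g$ is the random surface $X$ whose law, restricted to $\mathcal{M}_{g,p}$, is $\mu^p/(p!\,F_g(\mu))$ times the Weil--Petersson measure. We denote by $\bX$ the closed surface obtained by filling in the cusps of $X$.

\paragraph{Short closed geodesics.}
For closed Weil--Petersson surfaces of large genus, Mirzakhani and Petri \cite{MP19} proved that the lengths of the primitive closed geodesics converge to the Poisson point process $\mathcal{P}$ on $[0,\infty)$ with intensity
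\[
\nu(\rd t)=\frac{\cosh t-1}{t}\,\rd t .
\]
Budd and Lions \cite{BL25} found the same limit in the presence of many cusps, for a subfamily of geodesics. A closed geodesic of $X$ is \emph{tight} if it is not contractible in $\bX$ and is strictly shorter than every other closed geodesic freely homotopic to it in $\bX$. Geodesics are unoriented, and \emph{primitive} means not a proper iterate.\footnote{The proof is unchanged if one only excludes the proper iterates of simple geodesics.} Let $\Lambda^{\mathrm{tight}}_{g,\mu}$ be the multiset of lengths of the primitive tight geodesics of the $\mu$-Boltzmann surface.

\paragraph{Main result.}
We give a new proof of the following statement.

\begin{theorem}[Theorem~1.2 of \cite{BL25}]\label{thm:main}
Let $\mu_g<\mu_c$ satisfy $\mu_c-\mu_g=o(g^{-2})$, and put $\alpha_1=\sqrt{\frac6\pi\sqrt{\frac{2j_0}{J_1(j_0)}}}$. Then, as point processes on $[0,\infty)$,
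\[
\alpha_1(\mu_c-\mu_g)^{\frac14}\,\Lambda^{\mathrm{tight}}_{g,\mu_g}\xrightarrow[g\to\infty]{\mathrm{(d)}}\mathcal{P}.
\]
\end{theorem}

As in \cite{MP19,BL25}, we compute factorial moments. The two long steps of \cite{BL25} are replaced as follows.
\begin{itemize}
\item \emph{Volumes.} The original argument adds one boundary at a time, keeps track of all derivatives of the volumes with respect to a family of parameters, and imports large-genus asymptotics of intersection numbers. We show that, up to a factor $(1\pm\varepsilon)^{3g-3+n}$ with $\varepsilon=O(\sqrt{\mu_c-\mu})$, every coefficient of a rescaled volume equals a single intersection number (Lemma~\ref{lem:compare}). The asymptotics of these numbers are then obtained by hand.
\item \emph{Intersections.} The original argument truncates the systole to bound the topology of the subsurface filled by two geodesics, and needs a second analysis to control moments on the bad event. We keep only a spanning tree and two more edges of the graph formed by the geodesics. This shows that on the bad event \emph{every} short tight multicurve extends to a short separating one with a bounded number of curves (Proposition~\ref{prop:extend}), which settles both points at once.
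\end{itemize}
Besides basic surface topology, we rely on Mirzakhani's integration formula, the theorem of Freedman, Hass and Scott on shortest loops, the Witten--Kontsevich theorem, and the exact recursion of Budd and Zonneveld. We quote no large-genus estimate and no result of \cite{BL25}.

\paragraph{Related work.}
Wang et al.\ \cite{W26} recently obtained volume asymptotics that are uniform in the number of cusps, and deduced a Poisson limit for the tight spectrum over a wider range of cusp densities. Their proof combines this uniform theory with the moment method and integration formula of \cite{BL25}. We do not recover that wider range.

Several of our ingredients have earlier sources. The positivity of the rescaled recursion, and its degeneration to intersection numbers at $\mu_c$, appear in \cite{W26}. Bounding the solution of a topological recursion by that of the Painlev\'e~I curve is the method of Borot, Eynard and Giacchetto \cite{BEG24}; the point here is that the upper and lower bounds match in the regime of Theorem~\ref{thm:main}. The monotonicity argument that produces the $\sinh$ factor is Mirzakhani's \cite{Mir13}. The recurrence \eqref{eq:PI} is due to Itzykson and Zuber \cite{IZ92}, and the growth of its solution is classical \cite{JK01}. Lemma~\ref{lem:shortest} and Section~\ref{sec:integration} are condensed versions of arguments in \cite[Section~3]{BL25}. Proposition~\ref{prop:extend} is in the spirit of the tangles of Monk and Thomas \cite{MT22}, and the idea of appending curves to a multicurve to make it separating comes from \cite[Section~5]{BL25}.

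\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects definitions and quoted results. Section~\ref{sec:integration} expresses expected numbers of tight multicurves through tight volumes, which are estimated in Section~\ref{sec:estimates}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:spectrum}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multicurves and shortest loops}

Unless stated otherwise, homotopies are free homotopies in $\bX$, and a loop is \emph{essential} if it is not contractible in $\bX$. We use the following facts from \cite[Chapter~1]{FM12}. A contractible simple curve bounds a disc. An essential simple curve is not a proper power in $\pi_1(\bX)$. Two disjoint homotopic essential simple curves bound an annulus. Two transverse simple curves that meet, but can be homotoped apart, form a bigon. Non-trivial abelian subgroups of $\pi_1(\bX)$ are infinite cyclic.

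A \emph{multicurve} is an ordered list of disjoint essential simple curves, no two of them homotopic. It is \emph{separating} if its complement is disconnected, or equivalently if the homology classes of its curves are linearly dependent. It is \emph{tight} if its curves are tight geodesics. Note that distinct tight geodesics are never homotopic.

A \emph{shortest loop} is a loop in $X$ of minimal length in an essential homotopy class of $\bX$. It is a closed geodesic, and it is tight exactly when it is the only shortest loop in its class.

\begin{lemma}\label{lem:shortest}
Every essential class contains a shortest loop, and shortest loops in the class of a simple curve are simple. For almost every $X$, each essential simple class contains a tight geodesic, and replacing the curves of any multicurve by these geodesics gives a tight multicurve.
\end{lemma}

\begin{proof}
Consider the disjoint cusp neighbourhoods bounded by horocycles of length $1$. In each of them, replace the part at distance more than $1$ from the horocycle by a smooth Riemannian disc. An essential loop cannot stay in one neighbourhood. In either metric, an excursion from the horocycle into the modified part has length at least $2$, and can be replaced by an arc of the horocycle. So $X$ has the same shortest loops as this closed Riemannian surface, where they exist by compactness.

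On a closed orientable Riemannian surface, a shortest loop homotopic to a simple curve is simple, and two shortest loops homotopic to disjoint simple curves are disjoint or equal \cite[Theorem~2.1 and Corollary~3.4]{FHS82}. It remains to prove uniqueness. Two shortest loops in one simple class would be disjoint simple geodesics of equal length. The lengths of a given pair of disjoint curves are two Fenchel--Nielsen coordinates, so they differ almost everywhere, and there are countably many such pairs.
\end{proof}

\subsection{Tight volumes and intersection numbers}

All volumes are orbifold volumes, so that $V_{1,1}(L)=(L^2+4\pi^2)/48$. A geodesic boundary $\partial$ of a cusped hyperbolic surface is \emph{tight} if every other simple closed curve that is homotopic to $\partial$ after filling in the cusps is strictly longer. For $2g-2+n>0$, let $T_{g,n,p}(\bL)$ be the volume of the set of genus-$g$ surfaces with $p$ cusps and $n$ tight boundaries of lengths $\bL=(L_1,\dots,L_n)$, and put
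\[
T_{g,n}(\bL,\mu)=\sum_{p\ge0}\frac{\mu^p}{p!}T_{g,n,p}(\bL),\qquad\text{so that } T_{g,0}=F_g .
\]

\paragraph{The parameters.}
Let $Z(r)=\frac{\sqrt r}{\sqrt2\pi}J_1(2\pi\sqrt{2r})$, so that $Z'(r)=J_0(2\pi\sqrt{2r})=\sum_{j}(-2\pi^2r)^j/j!^2$. With $r_c=j_0^2/(8\pi^2)$, the function $Z$ increases from $0$ to $\mu_c$ on $[0,r_c]$, and
\[
Z'(r_c)=0,\qquad Z''(r_c)=-\kappa,\qquad \kappa=4\pi^2J_1(j_0)/j_0>0 .
\]
For $0\le\mu<\mu_c$ define $R\in[0,r_c)$ by $Z(R)=\mu$, and set
\[
M_j=Z^{(j+1)}(R),\qquad \rho=-\frac{3M_0}{M_1},\qquad \sum_{j\ge0}a_jz^j=\Big(\sum_{j\ge0}\frac{M_j\,z^j}{(2j+1)!!}\Big)^{-1}.
\]
The series for $Z'$ shows that the $M_j$ are bounded uniformly in $j$ and $\mu$. As $\mu\to\mu_c$ we have $M_1\to-\kappa$, $M_0\sim\kappa(r_c-R)$ and $\mu_c-\mu\sim\kappa(r_c-R)^2/2$. Hence $\rho\sim3\sqrt{2(\mu_c-\mu)/\kappa}$, that is,
\begin{equation}\label{eq:scale}
2\sqrt\rho\sim\alpha_1(\mu_c-\mu)^{\frac14}.
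\end{equation}

\paragraph{The recursions.}
An \emph{array} $v$ assigns a number $v_g(d_1,\dots,d_n)$, symmetric in the $d_i$, to all integers $g,d_1,\dots,d_n$ with $n\ge1$. This number is zero if $g<0$, if some $d_i<0$, or if $2g-2+n\le0$. For $2g-2+n>0$, $k\ge0$ and $\bd=(d_2,\dots,d_n)$, put
\begin{align*}
\B[v]_g(k,\bd)={}&\sum_{i=2}^n(2d_i+1)\,v_g(k+d_i-1,\bd_{\widehat{\{i\}}})\\
&+\frac12\sum_{a+b=k-2}\bigg(v_{g-1}(a,b,\bd)+\sum_{h=0}^g\ \sum_{I\sqcup J=\{2,\dots,n\}}v_h(a,\bd_I)\,v_{g-h}(b,\bd_J)\bigg),
\end{align*}
where the hat denotes omission. The cases $(g,n)=(0,3)$ and $(1,1)$ are exceptional: there we set $\B[v]_0(0,0,0)=1$ and $\B[v]_1(1)=\frac18$, and all other values are zero.

\begin{theorem}[Theorem~3 and Corollary~5 of \cite{BZ24}]\label{thm:BZ}
For $n\ge1$ and $2g-2+n>0$, the volume $T_{g,n}$ is a polynomial
\[
T_{g,n}(\bL,\mu)=\sum_{d_1,\dots,d_n\ge0}t_g(d_1,\dots,d_n)\prod_{i=1}^n\frac{L_i^{2d_i}}{(2d_i+1)!},
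\]
whose coefficients form an array satisfying
\begin{equation}\label{eq:BZ}
t_g(k,\bd)=\sum_{j\ge0}a_j\,\B[t]_g(k+j,\bd).
\end{equation}
Moreover, for $g\ge2$,
\begin{equation}\label{eq:dilaton}
(2g-2)F_g(\mu)=\sum_{j\ge1}\frac{M_{j-1}}{(2j+1)!!}\,t_g(j).
\end{equation}
\end{theorem}

In \cite{BZ24} the recursion is written as a residue formula, with kernel $\sum_ja_ju^{2j}/(2u(z_1^2-u^2))$, for the Laplace transforms $\sum t_g(d_1,\dots,d_n)\prod_iz_i^{-2d_i-2}$. Equating coefficients gives \eqref{eq:BZ}. The identities are stated there for formal series in $\mu$. They express each volume as a polynomial in $1/M_0,M_1,M_2,\dots$, which is analytic on $[0,\mu_c)$. Since the series $T_{g,n}(\bL,\mu)$ have non-negative coefficients, Pringsheim's theorem shows that the identities hold numerically on this interval.

Finally, let $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\ge0$ be the $\psi$-class intersection numbers, which vanish unless $\sum d_i=3g-3+n$. We use the Witten--Kontsevich theorem \cite{Wit91,Kon92} in two forms. The Virasoro constraints \cite{DVV91} say that
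\begin{equation}\label{eq:DVV}
\psi=\B[\psi]\qquad\text{for the array}\qquad\psi_g(d_1,\dots,d_n)=\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_i(2d_i+1)!!.
\end{equation}
The first KdV equation gives
\begin{equation}\label{eq:KdV}
\langle\tau_0\tau_1\tau_2^l\rangle_g=\frac1{12}\langle\tau_0^4\tau_2^l\rangle_{g-1}+\frac12\sum_{h=0}^g\sum_{i=0}^l\binom li\langle\tau_0^2\tau_2^i\rangle_h\langle\tau_0^2\tau_2^{l-i}\rangle_{g-h}.
\end{equation}

\section{An integration formula for tight multicurves}\label{sec:integration}

Orient the $k$ curves of a multicurve, so that each has a left and a right side, and cut $\bX$ along them. The \emph{type} of the oriented multicurve records how the $2k$ sides are partitioned among the $q$ resulting pieces, together with the genus of each piece. If the $i$th piece has genus $g_i$ and $n_i$ boundaries, then
\begin{equation}\label{eq:sums}
2g_i-2+n_i\ge1,\qquad \sum_{i=1}^q(2g_i-2+n_i)=2g-2,\qquad\sum_{i=1}^q(3g_i-3+n_i)=3g-3-k .
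\end{equation}
Given the lengths $\bL=(L_1,\dots,L_k)$ of the curves, $\bL^{(i)}$ denotes the boundary lengths of the $i$th piece.

\begin{proposition}\label{prop:integration}
Let $g\ge3$, and let $A\subset[0,\infty)^k$ be a Borel set. On the $\mu$-Boltzmann surface, the expected number of oriented tight multicurves of a given type with length vector in $A$ is
\[
\frac1{F_g(\mu)}\int_A\ \prod_{i=1}^qT_{g_i,n_i}(\bL^{(i)},\mu)\,L_1\cdots L_k\,\rd\bL .
\]
\end{proposition}

The key point is that tightness can be checked piece by piece.

\begin{lemma}\label{lem:cut}
A multicurve $\Gamma$ made of geodesics of $X$ is tight if and only if all boundaries of the pieces of $X$ cut along $\Gamma$ are tight.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is tight, and let $\partial$ be a side of a curve $\gamma$ of $\Gamma$. A simple curve in the same piece that is homotopic there to $\partial$ and is no longer than $\partial$ must project to $\gamma$. It is therefore a side of $\gamma$, and it equals $\partial$ because the filled piece is not an annulus.

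Conversely, suppose that all boundaries are tight, and that $\beta\ne\gamma$ is a shortest loop in the class of a curve $\gamma$ of $\Gamma$. By Lemma~\ref{lem:shortest}, $\beta$ is a simple geodesic, and it is not a curve of $\Gamma$. If $\beta$ is disjoint from $\Gamma$, then $\beta$ and $\gamma$ bound an annulus containing no other curve of $\Gamma$. This contradicts the tightness of one side of $\gamma$. Otherwise $\beta$ forms a bigon with a curve of $\Gamma$. An innermost such bigon lies in one filled piece, and is bounded by an arc $a$ of $\beta$ and an arc $b$ of a boundary $\partial$. Comparing $\partial$ with the simple curve $(\partial\setminus b)\cup a$ shows that $a$ is longer than $b$. Replacing $a$ by $b$ then shortens $\beta$ within its class, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integration}]
Fix the number $p$ of cusps. The oriented multicurves of the given type, up to isotopy in $X$, form one mapping class group orbit for each distribution $I_1\sqcup\dots\sqcup I_q=\{1,\dots,p\}$ of the cusps among the pieces. Consider the space of pairs $(X,\Gamma)$ with $\Gamma$ in one such orbit. Mirzakhani's integration formula \cite[Theorem~7.1 and its proof]{Mir07} states that cutting along the geodesic representative of $\Gamma$ sends the Weil--Petersson measure on this space to $L_1\cdots L_k\,\rd\bL$ times the product of the Weil--Petersson measures of the pieces. There is no symmetry factor, since the curves are ordered and oriented. By Lemma~\ref{lem:cut}, the tight pairs with lengths in $A$ have measure
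\[
\int_A\ \prod_{i=1}^qT_{g_i,n_i,|I_i|}(\bL^{(i)})\,L_1\cdots L_k\,\rd\bL .
\]
Multiply by $\mu^p/(p!\,F_g(\mu))$, and sum over the distributions and over $p$.
\end{proof}

\section{Estimates of intersection numbers and tight volumes}\label{sec:estimates}

We work with the rescaled volumes and the comparison sequence
\[
\T_{g,n}(\bx)=M_0^{2g-2+n}\rho^{3g-3+n}\,T_{g,n}\Big(\frac{\bx}{2\sqrt\rho},\mu\Big),\qquad \varphi(s)=\Big(\frac{15}4\Big)^s\,\Gamma\Big(s-\frac12\Big)\quad(s\ge1).
\]
The goal of this section is the following.

\begin{proposition}\label{prop:volumes}
There are constants $c,C_1,C_2,\dots>0$ such that, when $\mu=\mu_g$ is as in Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(i)] for fixed $k,n\ge0$ and $\bx\in(0,\infty)^n$, as $g\to\infty$ with $h=g-k$,
\[
\T_{h,n}(\bx)\sim c\,2^n\varphi(2h-2+n)\prod_{i=1}^n\frac{\sinh(x_i/2)}{x_i/2};
\]
\item[(ii)] for fixed $n\ge1$ and all large $g$, we have $\T_{h,n}(\bx)\le C_n\,\varphi(2h-2+n)\,e^{x_1+\dots+x_n}$ for all $\bx\in(0,\infty)^n$ and all $h\le g$ with $2h-2+n>0$.
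\end{enumerate}
\end{proposition}

We first record two properties of $\varphi$. We have $\varphi(s)/\varphi(s-1)=\frac{15}4(s-\frac32)$. In particular $\varphi$ is log-convex, so $\varphi(i)\varphi(s-i)\le\varphi(2)\varphi(s-2)$ for $2\le i\le s-2$, and $\sum_{i=1}^{s-1}\varphi(i)\varphi(s-i)=O(\varphi(s-1))$. By iteration, for each fixed $q\ge2$,
\begin{equation}\label{eq:conv}
\sum_{s_1+\dots+s_q=s,\ s_i\ge1}\varphi(s_1)\cdots\varphi(s_q)=O\big(\varphi(s)/s\big).
\end{equation}

\subsection{Intersection numbers}

Writing $2^{(l)}$ for $l$ indices equal to $2$, define the non-negative array
\[
W_g(d_1,\dots,d_n)=\sum_{l\ge0}\frac{\psi_g(d_1,\dots,d_n,2^{(l)})}{5^l\,l!},\qquad w_{g,n}=W_g(\underbrace{0,\dots,0}_{n}).
\]
Only the term $l=3g-3+n-\sum d_i$ can be non-zero, and there is no such term if $g=0$ and $n\le2$. Apply \eqref{eq:DVV} to $\psi_g(k,\bd,2^{(l)})$ and sum over $l$. In the first sum defining $\B$, the $l$ additional indices contribute $5l\,\psi_g(k+1,\bd,2^{(l-1)})$, and these terms add up to $W_g(k+1,\bd)$. The other terms add up to $\B[W]$. Thus
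\begin{equation}\label{eq:W}
W_g(k,\bd)-W_g(k+1,\bd)=\B[W]_g(k,\bd)\ge0 .
\end{equation}
In the two exceptional cases this is checked directly, the only non-zero entries being $W_0(0,0,0)=1$ and $W_1(0)=W_1(1)=\frac18$.

\begin{lemma}\label{lem:W}
We have $0\le W_g(d_1,\dots,d_n)\le w_{g,n}$. There is $c>0$ such that, for fixed $n\ge1$ and $d_1,\dots,d_n\ge0$,
\[
W_g(d_1,\dots,d_n)\sim w_{g,n}\sim c\,2^n\varphi(2g-2+n)\qquad\text{as }g\to\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:W} and symmetry, $W$ is non-increasing in each index. This gives the first claim.

\emph{Dependence on $n$.} Let $2g-2+n>0$, and let $\mathbf 0$ consist of $n$ zeros. Since $\B[W]_g(0,\mathbf 0)=0$ and $\B[W]_g(1,\mathbf 0)=n\,w_{g,n}$, equation \eqref{eq:W} gives
\[
w_{g,n+1}=W_g(1,\mathbf 0)=W_g(2,\mathbf 0)+n\,w_{g,n}.
\]
The definition of $W$ gives $W_g(2,\mathbf 0)=5(3g-3+n)w_{g,n}$. Therefore
\begin{equation}\label{eq:n}
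w_{g,n+1}=3(5g-5+2n)\,w_{g,n}.
\end{equation}

\emph{Dependence on $g$.} Put $u_g=w_{g,2}=W_g(1,0)$, so that $u_1=\frac34$. Multiply \eqref{eq:KdV} by $3^{l+1}/l!$ and sum over $l$. Using \eqref{eq:n} twice to evaluate $w_{g-1,4}$, we get for $g\ge2$
\begin{equation}\label{eq:PI}
u_g=\frac94\big(25(g-1)^2-1\big)u_{g-1}+\frac32\sum_{h=1}^{g-1}u_hu_{g-h}.
\end{equation}
Write $u_g=\frac1{75}(\frac{225}4)^g(g-1)!^2\,y_g$. Then $y_1=1$ and $y_2=\frac{49}{50}$. For $g\ge3$ the terms $h=1$ and $h=g-1$ cancel the term $-\frac94u_{g-1}$, leaving
\[
y_g-y_{g-1}=\frac1{50(g-1)^2}\sum_{h=2}^{g-2}\binom{g-2}{h-1}^{-2}y_h\,y_{g-h}.
\]
If $y_1,\dots,y_{g-1}\in[0,1]$, the right-hand side lies between $0$ and $\frac1{50(g-1)(g-2)}$, and these bounds sum to $\frac1{50}$ over $g\ge3$. By induction, $(y_g)_{g\ge2}$ is non-decreasing and at most $1$, so it has a positive limit. Stirling's formula gives $w_{g,2}\sim4c\,\varphi(2g)$ for some $c>0$. By \eqref{eq:n}, $w_{g,n}\sim c\,2^n\varphi(2g-2+n)$ for every $n\ge1$.

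\emph{Dependence on the indices.} Fix $k$ and $\bd$, and put $s=2g-2+n$. Bound each factor $W$ in $\B[W]_g(k,\bd)$ by the corresponding $w$. The linear terms are $O(\varphi(s-1))$, and so is the sum of the quadratic terms, by \eqref{eq:conv}. So the difference \eqref{eq:W} is $O(w_{g,n}/g)$. Lowering the indices one step at a time gives $W_g(d_1,\dots,d_n)\sim w_{g,n}$.
\end{proof}

\subsection{Comparison with the tight volumes}

To an entry $(g;d_1,\dots,d_n)$ we attach the two integers $s=2g-2+n$ and $m=3g-3+n-\sum d_i$. Put $\hat t_g(d_1,\dots,d_n)=M_0^s\rho^m\,t_g(d_1,\dots,d_n)$, so that for $n\ge1$
\begin{equation}\label{eq:That}
\T_{g,n}(\bx)=\sum_{d_1,\dots,d_n\ge0}\hat t_g(d_1,\dots,d_n)\prod_{i=1}^n\frac{(x_i/2)^{2d_i}}{(2d_i+1)!}.
\end{equation}
Since the $M_j$ are uniformly bounded and $\rho/M_0\to3/\kappa$, we have as $\mu\to\mu_c$
\begin{equation}\label{eq:eps}
\varepsilon:=\frac1{M_0}\sum_{j\ge2}|M_j|(2\rho)^j=O(\rho)=O\big(\sqrt{\mu_c-\mu}\big).
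\end{equation}

\begin{lemma}\label{lem:compare}
Let $\mu$ be close enough to $\mu_c$ that $\rho>0$ and $\varepsilon\le\frac12$. Then every entry satisfies
\[
(1-\varepsilon)^m\,W_g(d_1,\dots,d_n)\le\hat t_g(d_1,\dots,d_n)\le(1+\varepsilon)^m\,W_g(d_1,\dots,d_n).
\]
\end{lemma}

\begin{proof}
Put $\hat a_j=M_0\rho^ja_j$. By the choice of $\rho$,
\[
\sum_{j\ge0}\hat a_jz^j=\Big(1-z+\sum_{i\ge2}b_iz^i\Big)^{-1},\qquad b_i=\frac{M_i\rho^i}{(2i+1)!!\,M_0},\qquad\sum_{i\ge2}2^i|b_i|\le\varepsilon .
\]
Thus $\hat a_0=1$ and $\hat a_j-\hat a_{j-1}=-\sum_{i=2}^jb_i\hat a_{j-i}$. We claim that $|\hat a_j-\hat a_{j-1}|\le\varepsilon\hat a_{j-1}$ for all $j\ge1$. Indeed, if this holds for smaller indices, then $0<\hat a_{j-i}\le2^{i-1}\hat a_{j-1}$, which gives it for $j$. Hence
\begin{equation}\label{eq:a}
(1-\varepsilon)^j\le\hat a_j\le(1+\varepsilon)^j .
\end{equation}

Now consider the entry $(g;k,\bd)$, with its integers $s$ and $m$. In each term of $\B[v]_g(k+j,\bd)$, the values of $s$ attached to the factors add up to $s-1$, and those of $m$ add up to $m-j$. So \eqref{eq:BZ} becomes the first of the identities
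\[
\hat t_g(k,\bd)=\sum_{j\ge0}\hat a_j\,\B[\hat t\,]_g(k+j,\bd),\qquad W_g(k,\bd)=\sum_{j\ge0}\B[W]_g(k+j,\bd).
\]
The second follows by telescoping \eqref{eq:W}. We use induction on $s$. As $\B$ has non-negative coefficients, $\B[\hat t\,]_g(k+j,\bd)$ lies between the two numbers $(1\pm\varepsilon)^{m-j}\B[W]_g(k+j,\bd)$. For $s=1$ this is trivial, and for $s>1$ it follows from the induction hypothesis. Multiply by \eqref{eq:a} and sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volumes}]
By \eqref{eq:eps}, the hypothesis $\mu_c-\mu_g=o(g^{-2})$ gives $g\varepsilon\to0$. This is the only place where the rate of convergence of $\mu_g$ matters. For fixed $n\ge1$, Lemma~\ref{lem:compare} then gives
\[
\hat t_h(d_1,\dots,d_n)=(1+o(1))\,W_h(d_1,\dots,d_n),
\]
uniformly in $h\le g$ and in the $d_i$. Insert this in \eqref{eq:That}, and recall that $\sum_d\frac{(x/2)^{2d}}{(2d+1)!}=\frac{\sinh(x/2)}{x/2}\le e^x$. Lemma~\ref{lem:W} gives (ii) and, by dominated convergence, (i) for $n\ge1$.

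For $n=0$, rescaling \eqref{eq:dilaton} yields
\[
(2h-2)\,\T_{h,0}=\sum_{j\ge1}\frac{M_{j-1}\rho^{j-1}}{(2j+1)!!\,M_0}\,\hat t_h(j)=\frac{\hat t_h(1)}3-\frac{\hat t_h(2)}5+O(\varepsilon\,w_{h,1})\sim\frac2{15}\,w_{h,1}.
\]
Therefore $\T_{h,0}\sim2c\,\varphi(2h-1)/(15h)\sim c\,\varphi(2h-2)$.
\end{proof}

\section{Convergence of the tight length spectrum}\label{sec:spectrum}

In this section $\mu=\mu_g$ is as in Theorem~\ref{thm:main}, and \emph{all lengths are multiplied by $2\sqrt\rho$}. By \eqref{eq:scale}, it suffices to prove the convergence with this normalization.

\subsection{Expected number of tight multicurves}

For $A\subset[0,\infty)^k$, let $Y(A)$ be the number of (unoriented) tight multicurves with length vector in $A$, and let $Y^{\mathrm{sep}}(A)$ be the number of those that are separating.

\begin{proposition}\label{prop:moments}
For $k\ge1$ and $A\subset[0,\infty)^k$ a bounded Borel set, as $g\to\infty$,
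\[
\E[Y(A)]\to\nu^{\otimes k}(A),\qquad\E[Y^{\mathrm{sep}}(A)]\to0 .
\]
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:integration} and divide by the $2^k$ choices of orientation. By \eqref{eq:sums}, the powers of $M_0$ and $\rho$ cancel, and each type contributes to $\E[Y(A)]$ the amount
\[
\frac1{8^k\,\T_{g,0}}\int_A\ \prod_{i=1}^q\T_{g_i,n_i}(\bx^{(i)})\,x_1\cdots x_k\,\rd\bx .
\]
There is one non-separating type, with $(g_1,n_1)=(g-k,2k)$. By Proposition~\ref{prop:volumes} and dominated convergence, its contribution tends to
\[
\frac{4^k}{8^k}\int_A\ \prod_{j=1}^k\Big(\frac{\sinh(x_j/2)}{x_j/2}\Big)^2x_j\,\rd\bx=\nu^{\otimes k}(A).
\]
A separating type is determined by one of boundedly many partitions of the $2k$ sides into $q\ge2$ blocks, and by the integers $s_i=2g_i-2+n_i\ge1$, whose sum is $2g-2$. Its contribution is $O(\varphi(s_1)\cdots\varphi(s_q)/\varphi(2g-2))$, uniformly in the type, by Proposition~\ref{prop:volumes}. By \eqref{eq:conv}, these contributions add up to $O(1/g)$.
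\end{proof}

\subsection{Intersecting geodesics}

Fix $L>0$. Let $\mathcal{A}_L$ be the event that, among the primitive tight geodesics of length at most $L$, some geodesic is not simple or two distinct geodesics meet.

\begin{proposition}\label{prop:extend}
Let $k\ge0$ and $2g>k+3$. For almost every $X$ in $\mathcal{A}_L$, every tight multicurve with $k$ curves of length at most $L$ is the initial part of a separating tight multicurve with at most $2k+3$ curves, all of length at most $2(k+2)L$.
\end{proposition}

Here the empty multicurve is allowed. We first show that intersections of tight geodesics are topologically significant.

\begin{lemma}\label{lem:cyclic}
Let $\beta,\beta'$ be primitive tight geodesics, possibly equal, whose union $H$ is connected. If the image of $\pi_1(H)$ in $\pi_1(\bX)$ is abelian, then $\beta$ is simple and $\beta'=\beta$.
\end{lemma}

\begin{proof}
The image is infinite cyclic. So each closed walk in the finite graph $H$ has an integer degree, which is additive and determines its homotopy class in $\bX$. Simple cycles have degree $0$ or $\pm1$, since an essential simple curve is not a proper power.

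Let $d\ne0$ be the degree of $\beta$. By erasing loops one after the other, split $\beta$ into simple cycles, whose lengths add up to the length of $\beta$ and whose degrees add up to $d$. At least $|d|$ of them have degree $\pm1$. The shortest of these, traversed $|d|$ times, is homotopic to $\beta$ and no longer than $\beta$. By tightness it equals $\beta$. As $\beta$ is primitive, $|d|=1$ and $\beta$ is simple. Likewise $\beta'$ has degree $\pm1$, so it is homotopic to $\beta$ and therefore equal to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Let $\Gamma$ be the given multicurve. By Lemma~\ref{lem:cyclic}, there is a connected union $H$ of at most two geodesics of length at most $L$ such that $\pi_1(H)$ has non-abelian image in $\pi_1(\bX)$. Let $G$ be the component of $H\cup\Gamma$ containing $H$. It is a finite graph of total length at most $(k+2)L$.

The curves of $\Gamma$ that lie in $G$ are disjoint simple cycles. We can thus choose a spanning tree of $G$ containing all edges but one of each of them. The edges outside the tree correspond to generators of $\pi_1(G)$, so two of these edges give non-commuting elements of $\pi_1(\bX)$. Let $\Theta$ be the union of the tree, these two edges, and the curves of $\Gamma$ that lie in $G$. Then $\Theta$ is connected, and its Euler characteristic satisfies $\chi(\Theta)\ge-k-1$.

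Take a thin regular neighbourhood of $\Theta$. Its boundary is disjoint from $\Gamma$ and consists of at most $2-\chi(\Theta)\le k+3$ curves. Each is homotopic to a walk in $\Theta$ using every edge at most twice, hence of length at most $2(k+2)L$. Let $P$ be this neighbourhood together with all components of its complement in $\bX$ that are discs. The curves of $\partial P$ are essential, because $\Theta$ does not lie in a disc. Since $\chi(P)\ge-k-1>\chi(\bX)$, the complement of $P$ has negative Euler characteristic. So does $P$, as it has non-empty boundary and non-abelian fundamental group. Cutting $\bX$ along $\Gamma\cup\partial P$ therefore leaves at least two pieces of negative Euler characteristic.

As long as some piece is an annulus, delete one of its two boundary curves that is not in $\Gamma$; they cannot both be in $\Gamma$. This does not change the number of pieces of negative Euler characteristic, and we end with a separating multicurve extending $\Gamma$. Finally, replace the added curves by their tight representatives using Lemma~\ref{lem:shortest}. Their homology classes are unchanged, so the resulting tight multicurve is still separating.
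\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $I_1,\dots,I_n\subset[0,L]$ be disjoint intervals, and let $N_i$ count the primitive tight geodesics with length in $I_i$. Fix integers $r_1,\dots,r_n\ge0$ with sum $k$, and put $A=I_1^{r_1}\times\dots\times I_n^{r_n}$. For $k=0$ we set $Y(A)=1$. A multicurve is recovered from any extension by keeping the first $k$ curves. Propositions~\ref{prop:extend} and~\ref{prop:moments} thus give, for large $g$,
\[
\E\big[Y(A)\mathbf 1_{\mathcal{A}_L}\big]\le\sum_{j=1}^{2k+3}\E\Big[Y^{\mathrm{sep}}\big([0,2(k+2)L]^j\big)\Big]\xrightarrow[g\to\infty]{}0 .
\]
The case $k=0$ says that $\mathbb{P}(\mathcal{A}_L)\to0$.

Outside $\mathcal{A}_L$, the lists of distinct primitive tight geodesics of length at most $L$ are exactly the tight multicurves with lengths at most $L$. Writing $(N)_r=N(N-1)\cdots(N-r+1)$, we obtain for $k\ge1$
\[
\E\Big[\prod_{i=1}^n\big(N_i\mathbf 1_{\mathcal{A}_L^c}\big)_{r_i}\Big]=\E[Y(A)]-\E\big[Y(A)\mathbf 1_{\mathcal{A}_L}\big]\xrightarrow[g\to\infty]{}\prod_{i=1}^n\nu(I_i)^{r_i}.
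\]
By the method of moments, $(N_i\mathbf 1_{\mathcal{A}_L^c})_{1\le i\le n}$ converges in distribution to independent Poisson variables with means $\nu(I_i)$. Since $\mathbb{P}(\mathcal{A}_L)\to0$, so does $(N_i)_{1\le i\le n}$. As $L$ and the intervals are arbitrary, $2\sqrt\rho\,\Lambda^{\mathrm{tight}}_{g,\mu_g}$ converges in distribution to $\mathcal{P}$, and the theorem follows from \eqref{eq:scale}. \qed

\end{document}
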